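\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Rep}{Rep}
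\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\onb}{onb}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of property~(T) for discrete\\[0.5ex]
quantum groups with a triangle presentation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Vaes and Valvekens associated a discrete quantum group to every triangle presentation and proved that it has property~(T) when the corresponding $\widetilde{A}_2$-building comes from a commutative local field. We derive property~(T) directly from the defining relations, by one application of the Cauchy--Schwarz inequality. The proof uses neither the building nor the irreducible representations of the quantum group, and it applies to all triangle presentations. We also give a short proof of their spectral gap criterion for rigid $C^*$-tensor categories.
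\end{abstract}

\section{Introduction}

Kazhdan's property~(T) was extended to discrete quantum groups in \cite{Fim} and to rigid $C^*$-tensor categories in \cite{PV}. The early examples of property~(T) discrete quantum groups were all close relatives of ordinary groups. The first examples of a different nature were found by Vaes and Valvekens in \cite{VV}.

Their starting point is a triangle presentation $T \subset F^3$ in the sense of \cite{CMSZ}. This is a list of relations of length three, organized by a finite projective plane. It defines a group $\Gamma_T$ whose Cayley graph $\Delta_T$ is the $1$-skeleton of an $\widetilde{A}_2$-building, and $\Gamma_T$ has property~(T) by \cite{CMS,Zuk}. In \cite{VV}, the compact quantum group $\GG_T$ is defined by a unitary matrix $u = (u_{ij})_{i,j \in F}$ whose third tensor power fixes the indicator function of $T$. Its dual was later identified in \cite{RV} with a canonical quantization of $\Gamma_T$. The main theorem on these quantum groups, \cite[Theorems B and 5.2]{VV}, says that $\widehat{\GG_T}$ and $\Rep(\GG_T)$ have property~(T) whenever $u \ot \bar u$ has a three-dimensional endomorphism algebra, and that this condition holds when $\Delta_T$ is the Bruhat--Tits building of a commutative local field.

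The proof in \cite{VV}, which is the only one that we know of, has three stages. A categorical version of \.Zuk's criterion \cite{Zuk} is established by means of the tube algebra. The Laplacian of this criterion is computed from the irreducible components of $u \ot \bar u$. Finally, the irreducibility of these components is proved with a monoidal functor to a category built from the automorphism group of $\Delta_T$. It is this last stage that requires the building to be Bruhat--Tits.

We show that all three stages can be omitted. The hypothesis on $T$ then disappears as well.

\begin{letterthm}[see Theorem \ref{thm:main}]\label{thm:A}
For every triangle presentation $T$ of order $q \geq 2$, both $\widehat{\GG_T}$ and $\Rep(\GG_T)$ have property~(T).
\end{letterthm}

The proof goes as follows. Let $h = |F|^{-1} \sum_i u_{ii}$ be the normalized character of $u$. The defining relation expresses $h^*$ as a quadratic form in the entries of $u$. The matrix of this form is, up to a scalar, the direct sum of the incidence matrix of the projective plane and a permutation matrix. Its top eigenvector contributes $h^2$, and the Cauchy--Schwarz inequality bounds the remainder. The result is
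\[
\operatorname{Re}(h^* - h^2) \leq \frac{\sqrt q}{q+1} \Bigl( 1 - \frac{h^* h + h h^*}{2} \Bigr) \; .
\]
Since $\sqrt q/(q+1) < 1/2$, the point $1$ is isolated in the spectrum of $\operatorname{Re} h$, and property~(T) follows.

Turning a local spectral gap into a quadratic operator inequality is the classical method of \cite{Zuk}, which goes back to Garland \cite{Gar}; see also \cite[Section 12.1]{BO}. Such inequalities were used to characterize property~(T) for groups in \cite{Oza} and for tensor categories in \cite{DGG}. Our matrix already occurs as an intertwiner in \cite[Lemma 5.8]{VV}, and the gap that we obtain is the constant found in \cite{VV}. The new point is to apply this matrix directly to the entries of $u$. Only its singular values then matter, and one never needs to know whether its eigenspaces are irreducible.

The proof of Theorem \ref{thm:A} is complete at the end of Section \ref{sec:a}. The rest of the paper, which is not needed for it, covers the other assertions in the two main theorems of \cite{VV}. In Section \ref{sec:b}, we recover their statements on the representations of $\GG_T$ in the Bruhat--Tits case. We keep their idea of letting intertwiners act on paths in the building, but replace the auxiliary tensor category by a count of orbits. In Section \ref{sec:zuk}, we prove their general criterion \cite[Theorems A and 3.2]{VV}. Working with the half braidings of \cite{NY} reduces the tube algebra computations to a single naturality identity.

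\section{Preliminaries}

\subsection{Compact quantum groups and property~(T)}\label{sec:T}

We refer to \cite{NT} for compact quantum groups and rigid $C^*$-tensor categories, and follow the notation of \cite{VV}. Thus $\al\be$ is the tensor product of two objects, $\eps$ is the unit object and $(\be,\al)$ is the space of morphisms from $\al$ to $\be$.

Let $\GG$ be a compact quantum group with universal $C^*$-algebra $C(\GG)$ and counit $\varrho$. In a representation of $C(\GG)$, a vector $\xi$ is \emph{invariant} if $a\xi = \varrho(a)\xi$ for all $a$, and a net of unit vectors $\xi_n$ is \emph{almost invariant} if $\|a \xi_n - \varrho(a)\xi_n\| \to 0$ for all $a$. The dual $\widehat{\GG}$ has \emph{property~(T)} if every representation with an almost invariant net has a nonzero invariant vector \cite{Fim}.

To pass between quantum groups and categories, we use the same result as \cite{VV}. By \cite[Proposition 6.3]{PV}, $\Rep(\GG)$ has property~(T) if and only if every net of central states on $C(\GG)$ that converges weakly$^*$ to $\varrho$ converges in norm. We will check this for arbitrary states, so that centrality plays no role.

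\subsection{Triangle presentations and their quantum groups}

Given a subset $T \subset F^3$, we write $i \to j$ if $(i,j,k) \in T$ for some $k$. We then call $i$ a predecessor of $j$ and $j$ a successor of $i$.

\begin{definition}[\cite{CMSZ}]
A \emph{triangle presentation} of order $q \geq 2$ on a nonempty finite set $F$ is a cyclically invariant subset $T \subset F^3$ with the following properties.
\begin{enumerate}[(i)]
\item Any two entries of a triple in $T$ determine the third.
\item Each point has $q+1$ predecessors and $q+1$ successors.
\item Two distinct points share exactly one predecessor and exactly one successor.
\end{enumerate}
\end{definition}

We fix such a $T$ and put $N = |F|$. We denote the standard basis of $\CC^F$ by $(e_i)$ and abbreviate $e_i \ot e_j$ to $e_{ij}$.

\begin{definition}[{\cite[Definition 5.1]{VV}}]
The $C^*$-algebra $C(\GG_T)$ is universally generated by the entries of a unitary matrix $u = (u_{ij})_{i,j \in F}$ subject to
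\begin{equation}\label{eq:cubic}
\sum_{(a,b,c) \in T} u_{ia} \, u_{jb} \, u_{kc} = 1_T(i,j,k) \quad\text{for all } i,j,k \in F \; .
\end{equation}
The comultiplication is $u_{ij} \mapsto \sum_k u_{ik} \ot u_{kj}$ and the counit is $\varrho(u_{ij}) = \delta_{ij}$.
\end{definition}

Multiplying \eqref{eq:cubic} on the left by $u_{il}^*$ and summing over $i$ gives
\begin{equation}\label{eq:quadratic}
\sum_{b,c \,:\, (l,b,c) \in T} u_{jb} \, u_{kc} = \sum_{i \,:\, (i,j,k) \in T} u_{il}^* \quad\text{for all } j,k,l \in F \; ,
\end{equation}
where the sum on the right has at most one term.

For completeness, we recall why $\GG_T$ is a compact quantum group. Relation \eqref{eq:cubic} says that $u^{\ot 3}$ fixes $E = \sum_{(a,b,c) \in T} e_a \ot e_b \ot e_c$, and the comultiplication preserves this condition. Put $\bar u = (u_{ij}^*)$ and $Y e_i = \sum_{j,k \,:\, (i,j,k) \in T} e_{jk}$. Then $Y^* Y = q+1$ and \eqref{eq:quadratic} reads $u^{\ot 2}(Y \ot 1) = (Y \ot 1) \bar u$, so that $\bar u$ is an isometry. It is unitary because $(\Tr \ot \id)(1 - \bar u \bar u^*) = N - \sum_{i,j} u_{ij}^* u_{ij} = 0$. So $\GG_T$ is a compact quantum group of Kac type and $Y \in (uu,\bar u)$.

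\section{Property~(T) for all triangle presentations}

\subsection{Statement and notation}

Write
\[
h = \frac{1}{N} \sum_{i \in F} u_{ii} \; , \qquad x = \operatorname{Re} h \; , \qquad y = \operatorname{Im} h \; , \qquad \theta_q = \frac{(\sqrt q - 1)^2}{q - \sqrt q + 1} > 0 \; .
\]
The following is \cite[Theorem 5.2]{VV}, with the hypothesis $\dim(u \bar u, u \bar u) = 3$ removed from part~(a).

\begin{theorem}\label{thm:main}
Let $T$ be any triangle presentation of order $q \geq 2$.
\begin{enumerate}[(a)]
\item The spectrum of $x$ lies in $[-1,1-\theta_q] \cup \{1\}$, and both $\widehat{\GG_T}$ and $\Rep(\GG_T)$ have property~(T).
\item Suppose that $\Delta_T$ is the Bruhat--Tits $\widetilde{A}_2$-building of a commutative non-Archimedean local field. Then $\dim(u \bar u, u \bar u) = 3$ and the dimensions of the irreducible representations of $\GG_T$ are unbounded.
\end{enumerate}
\end{theorem}

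\subsection{Proof of Theorem \ref{thm:main}, part (a)}\label{sec:a}

Put $\Omega = \sum_i e_{ii}$ and let $M$ be the operator on $\CC^F \ot \CC^F$ with matrix entries
\[
M_{jb,kc} = \# \{ i \in F \mid (i,j,k) \in T \text{ and } (i,b,c) \in T \} \; .
\]

\begin{lemma}\label{lem:M}
We have $M\Omega = M^* \Omega = (q+1)\Omega$, and the eigenvalues of $M^* M$ on $\Omega^\perp$ are $q$ and $1$.
\end{lemma}

\begin{proof}
If $M_{jb,kc} \neq 0$, then $j = b$ if and only if $k = c$. So $M$ is the direct sum of a block indexed by the pairs of distinct points and a block indexed by the pairs of equal points.

If $j \neq b$, then $i$ must be their common predecessor, and this determines $(k,c)$. If $k \neq c$, then $i$ must be their common successor, and this determines $(j,b)$. So the first block is a permutation matrix.

The second block is the adjacency matrix $A$ of the relation $j \to k$, whose rows and columns sum to $q+1$. Counting common predecessors shows that all entries of $A^* A - q 1$ are equal to $1$. So $A^* A$ acts as $q$ on the vectors with sum zero.
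\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (a)]
For each $(i,j,k) \in T$, take $l = i$ in \eqref{eq:quadratic}, so that the right hand side is $u_{ii}^*$. Summing over $T$, we get
\begin{equation}\label{eq:key}
\sum_{j,b,k,c} M_{jb,kc} \, u_{jb} \, u_{kc} = (q+1) N \, h^* \; .
\end{equation}
Represent $C(\GG_T)$ faithfully on a Hilbert space $\cH$. Given a unit vector $\xi \in \cH$, define
\[
\eta = \sum_{k,c} e_{kc} \ot u_{kc} \xi \qquad\text{and}\qquad \zeta = \sum_{j,b} e_{jb} \ot u_{jb}^* \xi \; .
\]
Since $u$ is unitary, $\|\eta\|^2 = \|\zeta\|^2 = N$. Since $\|\Omega\|^2 = N$, we have $\eta = \Omega \ot h\xi + \eta_0$ and $\zeta = \Omega \ot h^* \xi + \zeta_0$ with $\eta_0,\zeta_0 \in \Omega^\perp \ot \cH$, and therefore
\[
\|\eta_0\|^2 = N (1 - \|h\xi\|^2) \; , \qquad \|\zeta_0\|^2 = N (1 - \|h^*\xi\|^2) \; .
\]
By \eqref{eq:key} and Lemma \ref{lem:M},
\[
(q+1) N \langle h^* \xi,\xi \rangle = \langle (M \ot 1)\eta, \zeta \rangle = (q+1) N \langle h^2 \xi,\xi \rangle + \langle (M \ot 1) \eta_0,\zeta_0 \rangle \; ,
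\]
and the last term has modulus at most $\sqrt q \, \|\eta_0\| \, \|\zeta_0\| \leq \frac{1}{2} \sqrt q \, (\|\eta_0\|^2 + \|\zeta_0\|^2)$. Now $\operatorname{Re}(h^2) = x^2 - y^2$ and $\frac12 (h^* h + h h^*) = x^2 + y^2$. Taking real parts and letting $\xi$ vary, we find
\[
(q+1)(x - x^2 + y^2) \leq \sqrt q \, (1 - x^2 - y^2) \; , \quad\text{so that}\quad (q+1) \, x (1-x) \leq \sqrt q \, (1+x)(1-x) \; .
\]
We have $\|x\| \leq 1$. So every $t \neq 1$ in the spectrum of $x$ satisfies $(q+1) t \leq \sqrt q \, (1+t)$, which means that $t \leq 1 - \theta_q$.

The passage from this gap to property~(T) is standard. The spectral projection $p = 1_{\{1\}}(x)$ belongs to $C(\GG_T)$ and $1 - p \leq \theta_q^{-1} (1-x)$. The elements $w_{ij} = u_{ij} - \delta_{ij} 1$ satisfy
\[
\sum_{i,j} w_{ij}^* w_{ij} = \sum_{i,j} w_{ij} w_{ij}^* = 2N(1-x) \; .
\]
Hence $w_{ij} p = w_{ij}^* p = 0$, so that $a p = \varrho(a) p = p a$ for all $a \in C(\GG_T)$. If $(\xi_n)$ is an almost invariant net in some representation, then $\|\xi_n - p\xi_n\|^2 \leq \theta_q^{-1} \langle (1-x)\xi_n,\xi_n \rangle \to 0$, and $p \xi_n$ is eventually a nonzero invariant vector. So $\widehat{\GG_T}$ has property~(T). For any state $\omega$, we have $\omega(a) - \varrho(a) = \omega\bigl((a - \varrho(a))(1-p)\bigr)$, and thus
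\[
\|\omega - \varrho\| \leq 2 \, \omega(1-p) \leq 2 \, \theta_q^{-1} \, \omega(1-x) \; .
\]
States that converge weakly$^*$ to $\varrho$ therefore converge in norm, and $\Rep(\GG_T)$ has property~(T).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, part (b)}\label{sec:b}

The group $\Gamma_T$ has generators $(a_i)_{i \in F}$ and relations $a_i a_j a_k = e$ for $(i,j,k) \in T$. We call the edges $(g,ga_i)$ of its Cayley graph $\Delta_T$ \emph{positive}. We use three classical facts.
\begin{itemize}
\item By the normal form of \cite[Proposition 3.2]{CMSZ}, the $a_i$ are distinct, and $a_i a_j a_k = e$ only if $(i,j,k) \in T$.
\item By the Tannaka--Krein theorem of \cite{Wor}, the intertwiners between tensor powers of $u$ are spanned by compositions of the operators $1^{\ot r} \ot E \ot 1^{\ot s}$ and their adjoints. The theorem applies because $(E^* \ot 1)(1 \ot E) = q+1$, so that these operators generate a rigid category.
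\item Let $\KK$ be a commutative non-Archimedean local field with ring of integers $\cO$ and uniformizer $\varpi$. The vertices of its building are the homothety classes of $\cO$-lattices in $\KK^3$. Two classes are adjacent if they have representatives $L \supset L'$ with $L/L'$ simple. The type of $[g\cO^3]$ is the valuation of $\det g$ modulo $3$. See \cite[Chapter 9]{Ron}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (b)]
Identify $\Delta_T$ with the building of $\KK$ so that $e = [L_0]$, where $L_0 = \cO^3$. The type and the homomorphism $\Gamma_T \to \ZZ/3\ZZ : a_i \mapsto 1$ are proper $3$-colourings. Since any two triangles are joined by a gallery, they agree up to a permutation of the colours. After replacing all lattices by their duals if necessary, they are equal. The positive paths of length $n$ starting at $e$ are then the chains $L_0 \supset L_1 \supset \cdots \supset L_n$ with simple quotients, and two of them have the same end point exactly when they have the same $L_n$. The group $K = \GL(3,\cO)$ acts on $\Delta_T$, fixing $e$ and preserving positive edges.

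As in \cite[Proposition 5.11]{VV}, identify $e_{i_1} \ot \cdots \ot e_{i_n}$ with the positive path $(e,a_{i_1},a_{i_1}a_{i_2},\ldots)$. The operator $1^{\ot r} \ot E \ot 1^{\ot s}$ sums over all ways to insert a closed positive path of length three after the first $r$ steps. So it preserves end points and commutes with $K$. Hence every $W \in (u^{\ot n},u^{\ot n})$ satisfies
\begin{equation}\label{eq:paths}
W_{k\gamma,k\gamma'} = W_{\gamma,\gamma'} \ \text{ for } k \in K \; , \qquad W_{\gamma,\gamma'} = 0 \ \text{ if the paths $\gamma,\gamma'$ have different end points.}
\end{equation}

Consider the chains for which $L_0/L_n$ is cyclic. A cyclic $\cO$-module of finite length has only one composition series, so such a chain is determined by its end point. By the elementary divisor theorem, these chains form a single $K$-orbit. By \eqref{eq:paths}, every $W \in (u^{\ot n},u^{\ot n})$ acts as a scalar on their span $\cS_n$. Writing $1$ as a sum of minimal projections in $(u^{\ot n},u^{\ot n})$, we see that $\cS_n$ lies inside an irreducible subrepresentation. The lattices $\{z \in \cO^3 \mid z_1 \equiv t z_2 \bmod \varpi^n\}$ with $t \in \cO/\varpi^n\cO$ show that $\dim \cS_n \geq 2^n$. This proves the second assertion.

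Next consider pairs of chains of length two with the same $L_2$. The pairs with $L_0/L_2$ cyclic form one $K$-orbit. Any other pair amounts to a line in the vector space $L_0/\varpi L_0$ together with two planes containing it. These pairs form two orbits, according to whether the planes coincide. So $\dim(uu,uu) \leq 3$ by \eqref{eq:paths}.

Finally, comparing matrix entries shows that $M = (Y^* \ot 1)(1 \ot Y) \in (\bar u u, u \bar u)$. By Lemma \ref{lem:M}, $M$ is invertible and $M^* M \in (u \bar u, u \bar u)$ has three distinct eigenvalues. With Frobenius reciprocity, we get
\[
3 \leq \dim(u \bar u, u \bar u) = \dim(\bar u u, u \bar u) = \dim(uu,uu) \leq 3 \; . \qedhere
\]
\end{proof}

\section{The spectral gap criterion for tensor categories}\label{sec:zuk}

\subsection{Statement and notation}

Let $\cC$ be a rigid $C^*$-tensor category, with dimension function $d$ and standard solutions $s_\al \in (\al\bar\al,\eps)$, $t_\al \in (\bar\al\al,\eps)$ of the conjugate equations. Morphism spaces carry the inner product $\langle V,W \rangle = \Tr(W^* V)$, where $\Tr(1_\al) = d(\al)$, and $\onb$ denotes an orthonormal basis.

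An \emph{ind-object} $Z$ is a possibly infinite direct sum of irreducible objects. A \emph{unitary half braiding} on $Z$ is a natural family of unitaries $c_\al \in (Z\al,\al Z)$ with $c_{\al\be} = (c_\al \ot 1)(1 \ot c_\be)$. By \cite[Section 4]{NY}, it defines a $*$-representation $\pi$ of the fusion algebra on the Hilbert space $(Z,\eps)$, given by
\begin{equation}\label{eq:pi}
\langle \pi(\al)\xi,\eta \rangle = \langle c_\al (1_\al \ot \xi), \eta \ot 1_\al \rangle \; .
\end{equation}
In particular, $\pi(\al)^* = \pi(\bar\al)$ and $\|\pi(\al)\| \leq d(\al)$. A vector $\xi$ is \emph{invariant} if $\pi(\al)\xi = d(\al)\xi$ for all $\al$. A finite set $S \subset \Irr(\cC)$ and $\theta > 0$ form a \emph{Kazhdan pair} if every such $\pi$ that has a unit vector $\xi$ with $\|\pi(\al)\xi - d(\al)\xi\| < \theta \, d(\al)$ for all $\al \in S$ has a nonzero invariant vector. Property~(T) is equivalent to the existence of a Kazhdan pair \cite[Corollary 4.17 and Proposition 4.22]{NY}. By \cite[Proposition 3.14]{PSV}, unitary half braidings correspond bijectively to the tube algebra modules in terms of which this definition is stated in \cite{VV}.

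Fix a finite symmetric generating set $S \subset \Irr(\cC) \setminus \{\eps\}$ and put\footnote{By Frobenius reciprocity, $\nu(\al) = \sum_{\be,\gamma \in S} \mult(\gamma,\bar\be\al)/d(\al)$. In \cite[(3.1)]{VV}, the denominator is printed as $d(\gamma)$. We read this as a misprint, since \eqref{eq:nu} is the formula used in the proof there. The two expressions agree in all applications in \cite{VV}.}
\begin{equation}\label{eq:nu}
\nu(\gamma) = \frac{1}{d(\gamma)} \sum_{\al,\be \in S} \mult(\gamma,\bar\be\al) \quad (\gamma \in S) \; , \qquad \kappa = \sum_{\gamma \in S} \nu(\gamma) d(\gamma) \; .
\end{equation}
Note that $\nu(\bar\gamma) = \nu(\gamma)$. As in \cite{VV}, these weights are understood to be positive. For an ind-object $Z$, equip $\cV_Z = \bigoplus_{\al \in S} (Z\al,\al)$ with the norm $\|f\|_\nu^2 = \sum_\al \nu(\al) \|f_\al\|^2$ and the quadratic form
\[
D(f) = \frac12 \sum_{\al,\be,\gamma \in S} \; \sum_{W \in \onb(\bar\be\al,\gamma)} \bigl\| (1 \ot f_\al - \widetilde{f}_\be \ot 1) W \bigr\|^2 \; ,
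\]
where $\widetilde{f}_\be = (1 \ot 1 \ot s_\be^*)(1 \ot f_\be \ot 1)(t_\be \ot 1) \in (\bar\be Z,\bar\be)$. The \emph{Laplacian} of \cite{VV} is the positive operator $\Delta$ on the finite-dimensional space $\bigoplus_{i \in \Irr(\cC)} \cV_i$ that preserves each $\cV_i$ and satisfies $\langle \Delta f,f \rangle_\nu = D(f)$ there.

\begin{theorem}[{\cite[Theorem 3.2]{VV}}]\label{thm:zuk}
Suppose that $\ker \Delta$ is one-dimensional and that the least positive eigenvalue $\lambda_1$ of $\Delta$ exceeds $1/2$. Then $(S,2-\lambda_1^{-1})$ is a Kazhdan pair, so that $\cC$ has property~(T).
\end{theorem}

\subsection{Proof of Theorem \ref{thm:zuk}}

\begin{proof}
For an ind-object $Z$, define $J : (Z,\eps) \to \cV_Z$ by $(J\eta)_\al = \eta \ot 1_\al$. Then $J^* J = \kappa$ and $D(J\eta) = 0$. Let $P = \kappa^{-1} J J^*$ be the projection onto the range of $J$. By hypothesis,
\begin{equation}\label{eq:poincare}
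\lambda_1 \|f - Pf\|_\nu^2 \leq D(f) \quad\text{for all } f \in \cV_Z
\end{equation}
when $Z$ is irreducible. Both sides are additive under direct sums, so \eqref{eq:poincare} holds for every $Z$.

Let $c$ be a unitary half braiding on $Z$ and consider the self-adjoint contraction $m = \kappa^{-1} \sum_{\al \in S} \nu(\al)\pi(\al)$. Given $\xi \in (Z,\eps)$, put $f_\al = c_\al(1 \ot \xi)$ and $f = (f_\al)_{\al \in S}$. Then $\|f\|_\nu^2 = \kappa \|\xi\|^2$, and $J^* f = \kappa \, m\xi$ by \eqref{eq:pi}. So,
\begin{equation}\label{eq:norms}
\|f - Pf\|_\nu^2 = \kappa \langle (1-m^2)\xi,\xi \rangle \qquad\text{and}\qquad \tfrac12 \|f - J\xi\|_\nu^2 = \kappa \langle (1-m)\xi,\xi \rangle \; .
\end{equation}
For all objects $\al,\be,\gamma$ and all $W \in (\bar\be\al,\gamma)$, naturality of $c$ gives
\begin{equation}\label{eq:natural}
(c_{\bar\be} \ot 1)(1 \ot f_\al) W = c_{\bar\be\al}(W \ot \xi) = (1 \ot W) f_\gamma \; .
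\end{equation}
For $W = t_\be$, the right hand side is $\xi \ot t_\be$, and the conjugate equations yield $c_{\bar\be} \widetilde{f}_\be = \xi \ot 1_{\bar\be}$. Together with \eqref{eq:natural}, this shows that
\[
(c_{\bar\be} \ot 1)(1 \ot f_\al - \widetilde{f}_\be \ot 1) W = (1 \ot W)(f_\gamma - \xi \ot 1_\gamma) \; .
\]
Here $c_{\bar\be}$ is unitary, and $W^* W = d(\gamma)^{-1}$ when $\gamma \in S$ and $W \in \onb(\bar\be\al,\gamma)$. Summing the squared norms and using \eqref{eq:nu}, we get $D(f) = \frac12 \|f - J\xi\|_\nu^2$.

Now \eqref{eq:poincare} and \eqref{eq:norms} give $\lambda_1(1-m^2) \leq 1-m$, so the spectrum of $m$ lies in $[-1,\lambda_1^{-1}-1] \cup \{1\}$. A unit vector $\xi_0$ with $\|\pi(\al)\xi_0 - d(\al)\xi_0\| < (2 - \lambda_1^{-1}) d(\al)$ for all $\al \in S$ satisfies $\langle m\xi_0,\xi_0 \rangle > \lambda_1^{-1}-1$. If such a vector exists, there is thus a nonzero $\xi$ with $m\xi = \xi$. By \eqref{eq:norms}, $c_\al(1 \ot \xi) = \xi \ot 1$ for all $\al \in S$. This equality passes to tensor products and subobjects. Since $S$ generates $\cC$, the vector $\xi$ is invariant.
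\end{proof}

\begin{remark}
Half braidings also give a direct way to transfer the gap in Theorem \ref{thm:main}(a) to $\Rep(\GG_T)$. View $Z$ as a unitary representation of $\GG_T$ on a Hilbert space $\cH$ and write $c_u(e_j \ot \xi) = \sum_i v_{ij}\xi \ot e_i$. The matrix $(v_{ij})$ is unitary, and naturality with respect to $E$ is relation \eqref{eq:cubic}. So $C(\GG_T)$ acts on $\cH$ by $u_{ij} \mapsto v_{ij}$. Naturality with respect to $Y$ and \eqref{eq:quadratic} show that $c_{\bar u}$ has matrix $(v_{ij}^*)$. Hence $(2N)^{-1}(\pi(u) + \pi(\bar u))$ is the restriction of $x$ to $(Z,\eps) \subset \cH$, and its spectrum lies in $[-1,1-\theta_q] \cup \{1\}$. This recovers the Kazhdan constant $\theta_q$ found in \cite[Section 5.2]{VV}.
\end{remark}

\end{document}
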